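\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Torus bundles with the same quantum invariants]
{Torus bundles with the same quantum invariants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Funar's theorem that Turaev-Viro invariants
fail to separate infinitely many pairs of SOL torus bundles.
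The congruence subgroup theorem, which the original proof quotes, is
obtained here directly, by letting a Galois automorphism act on the curve
operators of the torus. The Pell equations are replaced by the comparison
of two words in elementary matrices. The same argument produces explicit
and arbitrarily large sets of torus bundles sharing all their
Reshetikhin-Turaev invariants.
\end{abstract}

\maketitle

\section{Introduction and statements}

A modular tensor category $\mathcal A$ determines an invariant
$RT_{\mathcal A}$ of closed oriented 3-manifolds (see \cite{Tu}).
The Drinfeld double $D(\mathcal C)$ of a spherical fusion category
$\mathcal C$ is modular, and as in \cite{F} we call
$TV_{\mathcal C}=RT_{D(\mathcal C)}$ the Turaev-Viro invariant of
$\mathcal C$. It agrees with the state sum of the same name
(see \cite{TV}). We work over $\C$ throughout.

Turaev asked whether quantum invariants tell 3-manifolds apart. Funar
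found counterexamples among the mapping tori $M_A$ of Anosov matrices
$A\in SL(2,\Z)$. Our purpose is to give a simpler proof of his result
(\cite{F}, Theorem 1.1), in the following slightly more general form:

\begin{theorem}\label{TVagree}
Let $k\neq 0$, $v\geq 2$ and $q\geq 3$ be integers. Assume that $q$ is odd
and that $-v$ is a non-zero square modulo each prime factor of $q$. Set
\begin{equation}
A=\begin{pmatrix}1&kq^2\\ kv&1+k^2q^2v\end{pmatrix},\qquad
B=\begin{pmatrix}1&k\\ kvq^2&1+k^2q^2v\end{pmatrix}.
\end{equation}
Then $TV_{\mathcal C}(M_A)=TV_{\mathcal C}(M_B)$ for all spherical fusion
categories $\mathcal C$, whereas $\pi_1(M_A)\not\cong\pi_1(M_B)$.
Infinitely many distinct pairs of SOL manifolds arise in this way.
\end{theorem}

\begin{remark}
In \cite{F} it is also required that $q$ be a prime congruent to $1$ mod
$4$, and that $v$ be a multiple of $4$ or of a prime congruent to $3$ mod
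$4$. Without these conditions one can take $(k,v,q)=(1,2,3)$, that is
$A=\sm{1}{9}{2}{19}$ and $B=\sm{1}{1}{18}{19}$.
\end{remark}

We keep Funar's strategy, which is to use matrices that are conjugate
modulo every integer without being conjugate over $\Z$. Such matrices go
back to Stebe \cite{S}. There are three steps, and only the first one
involves TQFT.

\begin{proposition}\label{trace}
For each spherical fusion category $\mathcal C$ there is an integer
$N\geq 2$ such that $TV_{\mathcal C}(M_A)$ depends only on the conjugacy
class of $A$ in $SL(2,\Z/N\Z)$.
\end{proposition}

In \cite{F} this is deduced from the congruence subgroup theorem of Ng and
Schauenburg \cite{NS}, which followed work of Coste and Gannon \cite{CG},
Bantay \cite{B}, and Sommerh\"auser and Zhu \cite{SZ}. Since that theorem
carries most of the difficulty, we prove it, in
Section \ref{sectrace}. The idea of applying Galois automorphisms to traces
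of rotations is taken from \cite{SZ,NS}, where it rests on the theory of
generalized Frobenius-Schur indicators and their $SL(2,\Z)$-equivariance.
This equivariance was later explained topologically by Farnsteiner and
Schweigert \cite{FS} and by Liu, Ming, Wang and Wu \cite{LMWW}.
Our simplification is to apply the idea to the ordinary curve operators of
the torus, whose equivariance is part of the TQFT. No indicators are
needed, and the congruence property comes down to the single line
(\ref{chain}).

For the two other steps we write all matrices in terms of
\begin{equation}
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\end{equation}
A {\em positive word} is a product of letters $L$ and $R$ in which both
occur. As a matrix it has positive entries and trace at least $3$.
Let $r(A)$ be the length of the longest block of equal letters in the
positive word $A$, read cyclically. The next statement is a weak form of
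the classical description of Anosov conjugacy classes by cyclic words.
It takes the place of the Pell equations in \cite{F}.

\begin{proposition}\label{classif}
If $A$ and $B$ are positive words and $\pi_1(M_A)\cong\pi_1(M_B)$, then
$r(A)=r(B)$.
\end{proposition}

The matrices of Theorem \ref{TVagree} factor as $A=XY$ and $B=X'Y'$, where
\begin{equation}\label{XY}
X=L^{kv},\quad Y=R^{kq^2},\qquad X'=L^{kvq^2},\quad Y'=R^{k}.
\end{equation}

\begin{proposition}\label{local}
Every $N\geq 2$ is a product of coprime factors $N_1,N_2$ such that the
pair $(X,Y)$ is simultaneously conjugate to $(Y',X')$ in
$SL(2,\Z/N_1\Z)$, and to $(X',Y')$ in $SL(2,\Z/N_2\Z)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{TVagree}]
As $Y'X'$ is conjugate to $X'Y'$, Proposition \ref{local} and the Chinese
remainder theorem show that $A$ and $B$ are conjugate in every
$SL(2,\Z/N\Z)$. The invariants therefore agree, by Proposition
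\ref{trace}. In comparing the groups we may assume $k>0$, because
conjugation by ${\rm diag}(1,-1)$ changes $k$ into $-k$. Then
\[ r(A)=k\max(v,q^2)<kvq^2=r(B), \]
and Proposition \ref{classif} applies. It also shows that the pairs with
$(v,q)=(2,3)$ and $k=1,2,3,\ldots$ are all distinct.
\end{proof}

Funar also obtained pairs with equal Reshetikhin-Turaev invariants
(\cite{F}, Theorem 1.3). His infinite family is not explicit. It relies on
genus theory, on a density theorem for class groups, and on the congruence
property of linear lifts, for which see \cite{DLN}. We only have to replace
the product $xy$ by the word
\begin{equation}
w(x,y)=xyx^{-2}\,yxy^{-2}.
\end{equation}

\begin{theorem}\label{RTagree}
Let $k,v,q$ be as in Theorem \ref{TVagree}, with $k\geq 2$. In the notation
(\ref{XY}), the matrices $A=w(X,Y)$ and $B=w(X',Y')$ are Anosov and
$RT_{\mathcal A}(M_A)=RT_{\mathcal A}(M_B)$ for all modular tensor
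categories $\mathcal A$, whereas $\pi_1(M_A)\not\cong\pi_1(M_B)$.
\end{theorem}

Finally, here is an explicit version of (\cite{F}, Corollary 1.3), which
was derived there from results of Platonov and Rapinchuk.

\begin{corollary}\label{many}
Let $n$ be a product of $t\geq 2$ distinct primes congruent to $1$ mod $4$,
and consider the $2^{t-1}$ factorizations $n=de$ with $d>e\geq 1$.
The torus bundles with monodromies $L^{d^2}R^{e^2}$ share their Turaev-Viro
invariants, and those with monodromies $w(L^{2d^2},R^{2e^2})$ share their
Reshetikhin-Turaev invariants. Within each family the fundamental groups
are pairwise non-isomorphic.
\end{corollary}

\section{Preliminaries about modular tensor categories}\label{prelim}

This section lists all the facts about categories and TQFT that we quote.

\subsection{The TQFT of the torus}
Let $\mathcal A$ be a modular tensor category with twist $\theta$ and
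simple objects $U_i$, $i\in I$, where $U_0=\mathbf 1$. Its $S$-matrix is
invertible and $S_{0i}=\dim U_i\neq 0$. The twist acts on $U_i$ by a scalar
$\omega_i$, and $T={\rm diag}(\omega_i)$. By Vafa's theorem
(\cite{BK}, Theorem 3.1.19) the $\omega_i$ are roots of unity, so we can
fix $N\geq 2$ with $T^N=1$. Then $\theta_E^N=1$ for every object $E$.

Let $\Sigma$ be the boundary of the solid torus $D^2\times S^1$. Oriented
essential simple curves on $\Sigma$ correspond to primitive column vectors
$(l,m)\in\Z^2$, the meridian being $(1,0)$ and the longitude $(0,1)$.
The TQFT assigns to $\Sigma$ a vector space $V$ with the following
properties (see \cite{Tu}, chapter IV, and \cite{BK}, chapters 3 and 4).

\begin{enumerate}
\item[(a)] Each colored ribbon graph in the solid torus defines a vector of
$V$. This vector is invariant under isotopy and obeys the graphical
calculus of $\mathcal A$ inside any ball. The cores colored by the $U_i$
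form a basis $(e_i)$ of $V$.

\item[(b)] Mapping cylinders define a projective representation $\rho$ of
$SL(2,\Z)$ on $V$. Up to scalars, $\rho(R)=T$ and $\rho(\mathfrak s)=S$,
where $\mathfrak s=\sm{0}{-1}{1}{0}$.

\item[(c)] Let $\gamma$ be a curve and $a\in I$. The {\em curve operator}
$W^a_\gamma\in{\rm End}(V)$ adds to a ribbon graph a copy of $\gamma$ near
the boundary, framed by $\Sigma$ and colored by $U_a$. It satisfies
\begin{equation}\label{curve}
\rho(g)\,W^a_\gamma\,\rho(g)^{-1}=W^a_{g\gamma},\qquad
W^a_{(1,0)}e_i=\frac{S_{ai}}{S_{0i}}\,e_i.
\end{equation}
The first identity slides the curve through the mapping cylinder of $g$.
The second one evaluates a loop encircling a strand.
\end{enumerate}
Other orientation conventions invert $S$ or $T$, or dualize $U_a$, which
does not affect the arguments.

The anomaly $\kappa\in\C^*$ of the theory enters through the formulas
(\cite{Tu}, section IV.5.1 and Theorem IV.7.2.1):
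\begin{equation}\label{anomaly}
\rho(gh)=\kappa^{c(g,h)}\rho(g)\rho(h),\qquad
RT_{\mathcal A}(M_g)=\kappa^{c(g)}\Tr\rho(g).
\end{equation}
The integers $c(g,h)$ and $c(g)$ are Maslov indices of Lagrangian subspaces
built from $g$, $h$ and the meridian line in $\R^2$. In particular they do
not change when $g$ and $h$ are conjugated by the same diagonal matrix of
$SL(2,\R)$. This will matter only for Theorem \ref{RTagree}.

\subsection{Drinfeld doubles}\label{doubles}
For $\mathcal A=D(\mathcal C)$ both Gauss sums equal $\dim\mathcal C$
(\cite{Mu}, Theorem 1.2). Hence, with the usual choice of
$\dim\mathcal C$ as rank, $\kappa=1$. Thus $\rho$ is a linear
representation, given by $\rho(R)=T$ and
$\rho(\mathfrak s)=S/\dim\mathcal C$, and
$TV_{\mathcal C}(M_A)=\Tr\rho(A)$.

Let $F:D(\mathcal C)\to\mathcal C$ be the forgetful functor. The non-zero
vector
\begin{equation}\label{fixed}
\sum_{i\in I}\dim\Hom_{\mathcal C}(F(U_i),\mathbf 1)\;e_i
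\end{equation}
is fixed by $T$ and by $S/\dim\mathcal C$. See (\cite{O}, Theorem 2.5 and
Proposition 2.8) for a short proof, in which congruence subgroups play no
role.

\section{Proof of Proposition \ref{trace}}\label{sectrace}

\subsection{Galois conjugates of curve operators}
Let $\mathcal A$ be any modular tensor category. We regard curve operators
as matrices in the basis $(e_i)$, and let field automorphisms act on their
entries. Write $\mu_n$ for the group of $n$-th roots of unity.
The following lemma uses the description of a torus knot by a fractional
twist, as in the work of Rosso and Jones \cite{RJ} (compare also
\cite{BJT}).

\begin{lemma}\label{galois}
Let $m\geq 1$, let $l$ be prime to $mN$, and let $\sigma$ be the
automorphism of $\Q(\mu_{mN})$ which raises the elements of $\mu_{mN}$ to
the power $l$. Then $W^a_{(1,m)}$ has entries in $\Q(\mu_{mN})$ and
\begin{equation}
W^a_{(l,m)}=\sigma\big(W^a_{(1,m)}\big).
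\end{equation}
\end{lemma}

\begin{proof}
Fix $i\in I$ and consider the following ribbon braid in $D^2\times[0,1]$.
One untwisted ribbon, colored by $U_i$, runs along the axis. Around it,
$m$ equally spaced ribbons colored by $U_a$ lie flat on a coaxial cylinder
and turn through the angle $2\pi/m$. After moving the endpoints into a row,
in the same way at both ends, this braid defines an automorphism $f$ of
$E=U_i\otimes U_a^{\otimes m}$.

The $m$-th power of the braid is a full rotation of the disk, except that
the central ribbon stays untwisted. Therefore
$f^m=(\omega_i^{-1}\theta_E)^{\pm1}$, according to the sense of rotation,
and so $f^{mN}=1$.

The $l$-th power of the braid closes up in the solid torus to the union of
the core and the curve $(l,m)$, framed by the torus on which it lies.
Hence the closure of a coupon colored by $f^l$ represents
$W^a_{(l,m)}e_i$. Split $E$ into simple summands, with inclusions
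$\iota_\alpha$ and projections $\pi_\alpha$. Insert
$1_E=\sum\iota_\alpha\pi_\alpha$ next to the coupon and slide $\pi_\alpha$
around the solid torus. Each term becomes a core with a simple color,
multiplied by the scalar $\pi_\alpha f^l\iota_\alpha$. Collecting the
summands isomorphic to $U_j$ gives
\begin{equation}
W^a_{(l,m)}e_i=\sum_{j\in I}\Tr\big(f^l\,|\,\Hom(U_j,E)\big)\,e_j,
\end{equation}
where $f$ acts on $\Hom(U_j,E)$ by composition. The eigenvalues of this
action lie in $\mu_{mN}$. The $(j,i)$ entry of $W^a_{(1,m)}$ is their sum,
and that of $W^a_{(l,m)}$ is the sum of their $l$-th powers.
\end{proof}

\subsection{The congruence property}
Let $\Gamma(N)$ be the kernel of the reduction map
$SL(2,\Z)\to SL(2,\Z/N\Z)$. The next statement is (\cite{NS},
Theorem 6.8).

\begin{lemma}\label{scalar}
If $g\in\Gamma(N)$ then $\rho(g)$ is a scalar.
\end{lemma}

\begin{proof}
Fix $a\in I$ and drop it from the notation. Since
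$L=\mathfrak sR^{-1}\mathfrak s^{-1}$, the operator $\rho(L^N)$ is a
scalar. By (\ref{curve}), every primitive vector $(l,m)$ then satisfies
\begin{equation}\label{period}
W_{(l,m)}=W_{(l,m+Nl)}.
\end{equation}
Now let $(l,m)=g(1,0)$, so that $N$ divides $m$ and $l=1+jN$ for some
$j\in\Z$. We claim that $W_{(l,m)}=W_{(1,0)}$. As $l\neq 0$, we may assume
by (\ref{period}) that $m>0$. Also by (\ref{period}), both $W_{(1,m)}$ and
$W_{(1,N)}$ equal the diagonal matrix $W_{(1,0)}$. Take $\sigma$ as in
Lemma \ref{galois}. Because $\mu_{N^2}\subset\mu_{mN}$, the same $\sigma$
serves for the curve $(l,N)=R^j(1,N)$. Hence
\begin{equation}\label{chain}
W_{(l,m)}=\sigma(W_{(1,m)})=\sigma(W_{(1,N)})=W_{(l,N)}
=T^jW_{(1,N)}T^{-j}=W_{(1,0)},
\end{equation}
as claimed.

Thus $\rho(g)$ commutes with $W^a_{(1,0)}$ for all $a$. No two columns of
$S$ are proportional, so the joint eigenspaces of these operators are the
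lines $\C e_i$. It follows that $\rho(g)$ is diagonal. The same applies to
$\mathfrak sg\mathfrak s^{-1}\in\Gamma(N)$, whence $S\rho(g)=\Delta S$ with
$\Delta$ diagonal. Row $0$ of this identity reads
$S_{0i}\,\rho(g)_{ii}=\Delta_{00}\,S_{0i}$, and so
$\rho(g)_{ii}=\Delta_{00}$ for every $i$.
\end{proof}

When $\mathcal A=D(\mathcal C)$ the scalar in Lemma \ref{scalar} is $1$,
since $\rho(g)$ fixes the vector (\ref{fixed}). Reduction mod $N$ is onto,
so $\rho$ descends to a representation of $SL(2,\Z/N\Z)$. Its character is
$A\mapsto TV_{\mathcal C}(M_A)$, and Proposition \ref{trace} follows. \qed

\section{Proof of Proposition \ref{classif}}

We first recall why a matrix $\sm{a}{b}{c}{d}\in SL(2,\Z)$ with
non-negative entries is a product of letters $L,R$ in exactly one way.
If neither row dominates the other entrywise, then $a>c$ and $d>b$, so
$1=ad-bc\geq b+c+1$ and the matrix is the identity. Otherwise exactly one
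row dominates. This determines the first letter, which is removed by
subtracting the smaller row from the larger one. One concludes by induction
on the sum of the entries.

We have $\pi_1(M_A)=\Z^2\rtimes_A\Z$. Since $\det(A-1)\neq 0$, the subgroup
$\Z^2$ consists of the elements having finite order in the abelianization.
An isomorphism $\pi_1(M_A)\to\pi_1(M_B)$ therefore restricts to some
$g\in GL(2,\Z)$ and induces $\pm1$ on the quotient $\Z$. This means that
$gAg^{-1}=B^{\pm1}$.

Now $B^{-1}$ is conjugate by $\mathfrak s$ to the transpose of $B$, which
is the reversed word with $L$ and $R$ exchanged. Conjugation by
$\sm{0}{1}{1}{0}$ just exchanges $L$ and $R$. Neither operation changes
$r(B)$, so we may assume that $gA=Bg$ and $\det g=1$.

As $n\to\infty$, the directions of both columns of $A^n$ tend to that of
the positive expanding eigenvector of $A$. The matrix $g$ sends this vector
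to a non-zero multiple of the positive expanding eigenvector of $B$.
Replacing $g$ by $\pm gA^n$ with $n$ large, we may thus assume that $g$ has
positive entries. Then $gA=Bg$ is an equality of words. If $g=xg'$ with $x$
a letter, then $B=xB'$ and $g'A=(B'x)g'$. By induction on the length of
$g$, the word $A$ is a cyclic permutation of $B$, and $r(A)=r(B)$. \qed

\section{Proof of Proposition \ref{local}}

For a unit $u$ of a commutative ring we have the conjugation rules
\begin{align}
\sm{u^{-1}}{0}{0}{u}&:\quad (L^a,R^b)\mapsto(L^{au^2},R^{b/u^2}),
\label{diag}\\
\sm{0}{-u^{-1}}{u}{0}&:\quad (L^a,R^b)\mapsto(R^{-a/u^2},L^{-bu^2}).
\label{anti}
\end{align}
Let $N_2$ be the largest divisor of $N$ prime to $q$, and let $N_1=N/N_2$.
Modulo $N_2$, rule (\ref{diag}) with $u=q$ sends $(X,Y)$ to $(X',Y')$.
The prime factors of $N_1$ divide $q$ and are odd, so Hensel's lemma
provides a unit $u$ mod $N_1$ with $u^2=-v$. Rule (\ref{anti}) then sends
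$(X,Y)$ to $(R^k,L^{kvq^2})=(Y',X')$. \qed

\medskip
The proof of Theorem \ref{TVagree} is now complete.

\section{Proof of Theorem \ref{RTagree}}

\subsection{Equality of the invariants}
For a general modular tensor category we have no fixed vector to remove the
scalars of Lemma \ref{scalar}. We use instead two properties of the word
$w$. Each variable has exponent sum zero, so the value of $w$ on operators
is unchanged when they are rescaled. Moreover $w(y,x)$ is a cyclic
permutation of $w(x,y)$.

Repeated use of (\ref{anomaly}) gives
\begin{equation}\label{RTtrace}
RT_{\mathcal A}(M_A)=\kappa^{\nu}\Tr w(\rho(X),\rho(Y)),\qquad
RT_{\mathcal A}(M_B)=\kappa^{\nu'}\Tr w(\rho(X'),\rho(Y')),
\end{equation}
where $\nu$ and $\nu'$ are signed sums of Maslov indices. By (\ref{diag})
the real matrix ${\rm diag}(q^{-1},q)$ conjugates $(X,Y)$ to $(X',Y')$.
The two sums therefore agree term by term, and $\nu=\nu'$.

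By Lemma \ref{scalar}, $\rho$ is a projective representation of
$SL(2,\Z/N\Z)=G_1\times G_2$, where $G_i=SL(2,\Z/N_i\Z)$ with $N_i$ as in
Proposition \ref{local}. Let $H_i\subset GL(V)$ be the group of all lifts
of elements of $G_i$. Commutators of lifts define a bimultiplicative map
$G_1\times G_2\to\C^*$. This map is trivial, because $G_i$ is generated by
the elements $L,R$ of order $N_i$, and $N_1,N_2$ are coprime. So $H_1$
commutes with $H_2$.

Write $\rho(X)=x_1x_2$, where $x_i\in H_i$ lifts the image of $X$ in $G_i$,
and define $y_i,x_i',y_i'$ likewise. Then
\[
w(\rho(X),\rho(Y))=w(x_1,y_1)\,w(x_2,y_2),\qquad
w(\rho(X'),\rho(Y'))=w(x_1',y_1')\,w(x_2',y_2').
\]
Since $w$ ignores scalars, Proposition \ref{local} shows that $w(x_2,y_2)$
is conjugate in $H_2$ to $w(x_2',y_2')$. It also shows that $w(x_1,y_1)$ is
conjugate in $H_1$ to $w(y_1',x_1')$, and hence to $w(x_1',y_1')$.
The two traces in (\ref{RTtrace}) are thus equal.

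\subsection{The fundamental groups}
Multiplying out the matrices one checks that
\[ RL^{-m}R=-LR^{m-2}L,\qquad LR^{-m}L=-RL^{m-2}R. \]
For $a,b\geq 2$ it follows that
\begin{equation}\label{positive}
L^{-1}\,w(L^a,R^b)\,L=
L^{a-1}R^{b-1}\,(LR^{2a-2}L)\,R^{b-1}L^{a-1}\,(RL^{2b-2}R).
\end{equation}
This is a positive word with $r=2\max(a,b)-2$. So $A$ and $B$ are Anosov,
and the corresponding values of $r$ are $2k\max(v,q^2)-2$ and $2kvq^2-2$.
These differ, and Proposition \ref{classif} ends the proof of
Theorem \ref{RTagree}. \qed

\subsection{Proof of Corollary \ref{many}}
If $e>1$ then $v=d^2$ and $q=e$ satisfy the hypotheses of
Theorem \ref{TVagree}, since $d$ is prime to $e$ and $-1$ is a square
modulo each prime factor of $e$. Apply Theorem \ref{TVagree} with $k=1$ and
Theorem \ref{RTagree} with $k=2$. In each family, every bundle then has the
same invariants as the one with $(d,e)=(n,1)$. The value of $r$ is $d^2$ in
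the first family and, by (\ref{positive}), $4d^2-2$ in the second.
By Proposition \ref{classif} the fundamental group determines $d$. \qed

\section{Comments}

Theorem \ref{TVagree} contains every pair listed in (\cite{F},
Theorem 1.1). Theorem \ref{RTagree} establishes the existence statement of
(\cite{F}, Theorem 1.3) by means of different matrices, and says nothing
about the four numerical pairs given there. The commensurability results of
\cite{F} are a separate matter, which we have not considered. Statements of
\cite{F} and \cite{O} are numbered as in the arXiv versions.

\end{document}
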